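\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Pp}[1]{\mathbf P^{#1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\s}{\mathfrak S}
\newcommand{\pu}{\bullet}
\DeclareMathOperator{\Sing}{Sing}

\title[Stable cohomology via symmetric powers]{Symmetric powers and the stable cohomology of spaces of non-singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tommasi's theorem that the space of non-singular complex forms of degree $d$ in $n+1$ variables has the rational cohomology of $\GL_{n+1}(\C)$ in degree $k<\frac{d+1}2$. A single symmetric power and the K\"unneth formula take the place of a resolution of the discriminant.
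\end{abstract}
\maketitle

\section{Introduction}

Let $X_{d,n}$ be the space of complex homogeneous polynomials of degree $d$ that define a non-singular hypersurface in $\Pp n$. Motivated by the work of Vakil and Wood \cite{VW} in the Grothendieck ring, Tommasi \cite{T} showed that $X_{d,n}$ has the same rational cohomology as $\GL_{n+1}(\C)$ in degree $k<\frac{d+1}2$. In this note we give a simpler proof, valid in the same range.

The proof in \cite{T} follows Vassiliev's method \cite{V}. One constructs, topologizes and filters a resolution of the discriminant, and computes the contribution of each stratum from the twisted homology of configuration spaces. This bounds the cohomology from above, and a theorem of Peters and Steenbrink \cite{PS} bounds it from below. Two later proofs of stability apply to all smooth projective varieties. Aumonier \cite{A} compares Vassiliev spectral sequences to obtain an h-principle, and then computes the cohomology of a space of continuous sections. Das and Howe \cite{DH} use cohomological descent to construct a spectral sequence, and prove that it degenerates by means of weights and of a complex due to O.~Banerjee \cite{B}.

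Our approach is the following. Let $T$ be the cone over $\Pp n$, and let $E$ be the space of pairs $(f,t)$, where $f$ is any polynomial of degree $d$ and $t\in T\setminus\Sing(f)$. The $N$th symmetric power of $T\setminus\Sing(f)$ has the compactly supported cohomology of a point if $f$ is non-singular, and none at all if $f$ has between $1$ and $N$ singular points. Hence the \emph{fibrewise} $N$th symmetric power of $E$ computes the homology of $X_{d,n}$ in low degree. The main observation is that, up to a shift, it has the same cohomology as the \emph{ordinary} $N$th symmetric power of $E$, in which each point carries its own polynomial. The K\"unneth formula then gives the exterior algebra at once. There are no strata or differentials to compute, and the theorem of Peters and Steenbrink is not needed.

Let us indicate what we owe to earlier work. Cancellation by the sign of a transposition is also the mechanism behind \cite{V,T,B,DH}. Fibrewise symmetric powers of the singular locus occur in \cite{DH}. Kallel and Karoui \cite[Thm.~1.1 and 1.3]{KK} identify the suspension of a self-join, up to homotopy, with a reduced symmetric power of a suspension. In this light our Lemma~\ref{main} is a counterpart of Vassiliev's truncated resolution, and, as in \cite[\S4]{T}, polynomials with many singular points are discarded by counting dimensions. The rational cohomology of symmetric powers is classical \cite{M}. The step that we have not found in the literature is the comparison of the two symmetric powers in Lemma~\ref{powers}.

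Finally, the argument applies unchanged to other smooth projective varieties, as we explain in Remark~\ref{general}.

\subsection*{Notation}
Coefficients are always rational, $H_c^\pu$ is sheaf cohomology with compact support, and $\s_N$ is the symmetric group. Dimensions are complex. We use the K\"unneth formula, Poincar\'e duality, the long exact sequence in $H_c^\pu$ of an open subset and its complement, and the exactness of taking invariants under a finite group. We also use three standard facts on locally compact Hausdorff spaces \cite[Ch.~II and IV]{Br}.
\begin{itemize}
\item[(a)] If a finite group $G$ acts on $Y$, then $H_c^\pu(Y/G)=H_c^\pu(Y)^G$.
\item[(b)] A continuous map $\pi\colon Y\to Y'$ has a Leray spectral sequence
$H_c^a(Y';R^b\pi_!\Q)\Rightarrow H_c^{a+b}(Y)$, and the stalk of $R^b\pi_!\Q$ at $y$ is $H^b_c(\pi^{-1}(y))$. In particular, $H_c^\pu(Y)=0$ if $H_c^\pu$ vanishes on every fibre.
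\item[(c)] If the stalks of a sheaf on a complex variety vanish outside a closed subvariety of dimension $m$, then its groups $H_c^a$ vanish for $a>2m$.
\end{itemize}

\section{The result}

Fix $n,d\geq1$. We write $V=\C[x_0,\dots,x_n]_d$ and $c=\dim V$. For $f\in V$, let $\Sing(f)\subset\Pp n$ be the zero locus of the gradient $\nabla f$; thus $\Sing(0)=\Pp n$. The discriminant is $\Sigma=\{f\in V\mid\Sing(f)\neq\emptyset\}$, and $X=X_{d,n}=V\setminus\Sigma$.

\begin{thm}[Tommasi]
For all $k<\frac{d+1}2$ there is an isomorphism
$$H^k(X_{d,n};\Q)\cong H^k(\GL_{n+1}(\C);\Q).$$
\end{thm}

For $d\geq3$, Peters and Steenbrink \cite[\S3 and \S6]{PS} proved that the orbit maps $\GL_{n+1}(\C)\to X$ are surjective on cohomology, and that $H^\pu(X)\cong H^\pu(M_{d,n})\otimes H^\pu(\GL_{n+1}(\C))$ for the moduli space $M_{d,n}=X/\GL_{n+1}(\C)$. We use this only to deduce the following consequence, as in \cite{T}.

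\begin{cor}
For $d\geq3$ and $0<k<\frac{d+1}2$, the orbit maps induce isomorphisms on $H^k$, and $H^k(M_{d,n};\Q)=0$.
\end{cor}

The degree $d$ enters the proof of the theorem only through a standard interpolation lemma. When we evaluate a gradient at a point of $\Pp n$, a representative of that point in $\C^{n+1}$ is understood to be fixed.

\begin{lem}\label{interpolation}
Let $p_1,\dots,p_r\in\Pp n$ be distinct points.
\begin{itemize}
\item[(i)] If $d\geq2r-1$, the map $V\to(\C^{n+1})^r$, $f\mapsto(\nabla f(p_j))_j$, is surjective.
\item[(ii)] If $d\geq2r$, a general element of its kernel is singular only at $p_1,\dots,p_r$.
\end{itemize}
\end{lem}

\begin{proof}
Given $s$ points and a further point $q$, there is in every degree $\geq2s$ a form that vanishes to order at least $2$ at the $s$ points and does not vanish at $q$. Indeed, one can take a product of linear forms not vanishing at $q$, with a squared factor through each of the $s$ points.

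(i) Fix $i$, and choose such a form $g$ of degree $d-1$ for the points $p_j$ with $j\neq i$ and $q=p_i$. For a linear form $h$ we have $\nabla(gh)(p_j)=0$ for $j\neq i$. If also $\nabla(gh)(p_i)=0$, then $h(p_i)=0$ by Euler's formula, hence $g(p_i)\nabla h=0$ and $h=0$. So $h\mapsto\nabla(gh)(p_i)$ is an injective linear map between spaces of dimension $n+1$. Therefore the image of $V$ contains the $i$th factor $\C^{n+1}$.

(ii) By the first paragraph, the base locus of the kernel is $\{p_1,\dots,p_r\}$. By Bertini's theorem \cite[III, 10.9.2]{H}, a general member of a linear system on $\Pp n$ is non-singular away from the base locus.
\end{proof}

\begin{dfn}
Let $T$ be the cone over $\Pp n$, a compact contractible space containing $\Pp n$ as its base. For $N\geq1$ we consider the open subset
$$E_N=\{(f,t_1,\dots,t_N)\in V\times T^N\mid t_i\notin\Sing(f)\text{ for all }i\}$$
of $V\times T^N$, and we set $E=E_1$.
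\end{dfn}

Thus $E_N$ is the $N$th fibre power of $E$ over $V$. The group $\s_N$ acts on it, as it does on the Cartesian power $E^N$. We will prove the following two statements.

\begin{lem}\label{powers}
If $d\geq2N-1$, then $H_c^{2c-k}(E_N)^{\s_N}\cong H_c^{2cN-k}(E^N)^{\s_N}$ for all $k$.
\end{lem}

\begin{lem}\label{main}
If $d\geq2N$, then $H_k(X)\cong H_c^{2c-k}(E_N)^{\s_N}$ for all $k\leq N$.
\end{lem}

\begin{proof}[Proof of the Theorem]
Both spaces are connected, so we may assume $k\geq1$. The hypothesis says that $d\geq2k$, so both lemmas apply with $N=k$.

The complement of $E$ in $V\times T$ is $Z=\{(f,p)\mid p\in\Sing(f)\}$. By Lemma~\ref{interpolation}(i), it is a vector bundle of rank $c-n-1$ over $\Pp n$. It is therefore a complex manifold of dimension $c-1$, and $H_c^{2c-2-j}(Z)\cong H_j(\Pp n)$. On the other hand, $H_c^\pu(V\times T)$ is one-dimensional and lies in degree $2c$. By the long exact sequence, $H_c^\pu(E)$ has a basis $u,w_0,\dots,w_n$ with
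$$\deg u=2c,\qquad\deg w_i=2c-(2i+1).$$

By the K\"unneth formula, $H_c^\pu(E^N)^{\s_N}$ is the $N$th graded symmetric power of $H_c^\pu(E)$. As $u$ is even and the $w_i$ are odd, it has the basis
$$u^{N-l}w_{i_1}\cdots w_{i_l},\qquad 0\leq i_1<\dots<i_l\leq n,\quad 0\leq l\leq N.$$
Such a monomial has degree $2cN-k$ exactly when $(2i_1+1)+\dots+(2i_l+1)=k$, and this equation already forces $l\leq k=N$. By Lemmas~\ref{powers} and~\ref{main}, the $k$th Betti number of $X$ is thus the dimension of the degree $k$ part of an exterior algebra on generators of degrees $1,3,\dots,2n+1$. This algebra is $H^\pu(\GL_{n+1}(\C))$, see \cite{Bo}.
\end{proof}

We prove Lemma~\ref{powers} in section~\ref{comparison} by projecting to $T^N$, and Lemma~\ref{main} in section~\ref{proofmain} by projecting to $V$. The two proofs are independent.

\section{Symmetric powers}\label{comparison}

Lemma~\ref{powers} rests on a property of odd-dimensional spheres. Let $S=\C^{n+1}\setminus\{0\}$.

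\begin{lem}\label{sphere}
For $m\geq1$, the diagonal $S\to S^m$ induces an isomorphism $H^\pu(S^m)^{\s_m}\to H^\pu(S)$.
\end{lem}

\begin{proof}
Let $\sigma$ generate $H^{2n+1}(S)$. Then $H^\pu(S^m)$ is the exterior algebra on its pull-backs $\sigma_1,\dots,\sigma_m$. A monomial containing both $\sigma_i$ and $\sigma_j$ changes sign under the transposition $(i\,j)$, so it cannot occur in an invariant class. Hence the invariants have the basis $1$, $\sigma_1+\dots+\sigma_m$, which restricts to $1$, $m\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{powers}]
Write the points of $V^N\times T^N$ as $(f_1,\dots,f_N,t_1,\dots,t_N)$, let $\s_N$ permute the pairs $(f_i,t_i)$, and put $\bar f=\frac1N\sum f_i$. We consider three invariant subsets:
\begin{align*}
A&=\{t_i\notin\Sing(f_i)\text{ for all }i\},\\
B&=\{t_i\notin\Sing(\bar f)\text{ for all }i\},\\
C&=\{t_i\notin\Sing(g)\text{ for all $i$ and all $g$ in the convex hull of }f_1,\dots,f_N\}.
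\end{align*}
All three are open; for $C$ this holds because convex combinations are parametrized by a compact simplex. Clearly $C\subset A\cap B$ and $A=E^N$. The coordinates $\bar f$ and $f_i-\bar f$ identify $B$ equivariantly with $E_N\times K$, where $K\subset V^N$ is the space of $N$-tuples with sum zero. The action on $K$ is complex linear, so it preserves the orientation, and
$$H_c^{2cN-k}(B)^{\s_N}\cong H_c^{2c-k}(E_N)^{\s_N}.$$
It therefore suffices to show that $H_c^\pu(C)^{\s_N}\to H_c^\pu(W)^{\s_N}$ is an isomorphism for $W=A$ and for $W=B$.

Fix $t=(t_1,\dots,t_N)\in T^N$. Let $G\subset\s_N$ be its stabilizer, and let $A_t,B_t,C_t\subset V^N$ be the fibres over $t$. Each of them meets the diagonal $V\subset V^N$ in
$$U=\{f\in V\mid t_i\notin\Sing(f)\text{ for all }i\}.$$
We claim that for each of the three fibres, restriction maps the $G$-invariant part of the cohomology isomorphically onto $H^\pu(U)$.

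The $G$-equivariant homotopy $f_i\mapsto(1-\lambda)f_i+\lambda\bar f$, $0\leq\lambda\leq1$, preserves the mean and shrinks the convex hull. So it is a deformation retraction of both $B_t$ and $C_t$ onto $U$, which proves the claim for these two.

For $A_t$, let $p_1,\dots,p_r$ be the distinct points of $\Pp n$ that occur among the $t_i$, and let $m_1,\dots,m_r$ be their multiplicities. Taking the gradients $\nabla f(p_j)$, respectively $\nabla f_i(t_i)$ for $t_i\in\Pp n$, defines maps
$$U\longrightarrow S^r,\qquad A_t\longrightarrow S^{m_1}\times\dots\times S^{m_r}.$$
As $r\leq N$, Lemma~\ref{interpolation}(i) shows that each map is the restriction of a surjective linear map to the full preimage of its target. Hence both are homotopy equivalences. They carry the inclusion $U\subset A_t$ to the product of the diagonals $S\to S^{m_j}$. The second map is equivariant, with $G$ acting on the target through its quotient $\s_{m_1}\times\dots\times\s_{m_r}$. The claim now follows from Lemma~\ref{sphere} and the K\"unneth formula.

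Let $W$ be $A$ or $B$. By the claim, $H^\pu(W_t)^G\to H^\pu(C_t)^G$ is an isomorphism. These fibres are open in $V^N$ and $G$ preserves their orientation. So by Poincar\'e duality $H_c^\pu(C_t)^G\to H_c^\pu(W_t)^G$ is an isomorphism, that is, $H_c^\pu(W_t\setminus C_t)^G=0$. Now $(W_t\setminus C_t)/G$ is the fibre of
$$(W\setminus C)/\s_N\longrightarrow T^N/\s_N$$
over the orbit of $t$. By (a) and (b) we obtain $H_c^\pu(W\setminus C)^{\s_N}=0$, and the long exact sequence for $C\subset W$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{main}}\label{proofmain}

The part of $E_N$ lying over $X\subset V$ is the open subset $X\times T^N$. Since $T$ is compact and contractible, we have
$$H_c^{2c-k}(X\times T^N)^{\s_N}\cong H_c^{2c-k}(X)\cong H_k(X).$$
Let $D=E_N\setminus(X\times T^N)$ be the part lying over $\Sigma$. By (a) and the long exact sequence, it is enough to prove
\begin{equation}\label{vanishing}
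H_c^j(D/\s_N)=0\qquad\text{for }j>2c-N-2.
\end{equation}

For $e\geq0$, let $\Sigma_e$ be the constructible set of all $f\in V$ that have more than $N$ singular points and satisfy $\dim\Sing(f)\geq e$. If $\Sigma_e$ is non-empty, then
\begin{equation}\label{dimension}
\dim\Sigma_e\leq c-N-1-Ne.
\end{equation}
To see this, consider the constructible set $I$ of all $(f,p_1,\dots,p_N)$ with $f\in\Sigma_0$ and the $p_i$ distinct points of $\Sing(f)$. As $d\geq2N$, the two parts of Lemma~\ref{interpolation} show that the fibres of $I\to(\Pp n)^N$ have dimension at most $c-N(n+1)-1$. Hence $\dim I\leq c-N-1$. The fibres of $I\to V$ over $\Sigma_e$ are non-empty of dimension at least $Ne$, and \eqref{dimension} follows.

We now apply (b) to the projection $\pi\colon D/\s_N\to\Sigma$. Its fibre over $f$ is $(T\setminus\Sing(f))^N/\s_N$. The compactly supported cohomology of this fibre is the $N$th graded symmetric power of
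\begin{equation}\label{fibre}
H_c^\pu(T\setminus\Sing(f))\cong H^\pu(T,\Sing(f))\cong\tilde H^{\pu-1}(\Sing(f)).
\end{equation}
If $f$ has exactly $s$ singular points, with $1\leq s\leq N$, then \eqref{fibre} is $\Q^{s-1}$ placed in degree $1$. The cohomology of the fibre is then $\bigwedge^N\Q^{s-1}=0$. For any $f\in\Sigma$, the space \eqref{fibre} vanishes above degree $2\dim\Sing(f)+1$, so the cohomology of the fibre vanishes above degree $N(2\dim\Sing(f)+1)$.

Given $b$, let $e\geq0$ be the least integer with $b\leq N(2e+1)$. By the previous paragraph, the stalks of $R^b\pi_!\Q$ vanish outside $\Sigma_e$. Suppose that $H_c^a(\Sigma;R^b\pi_!\Q)\neq0$. Applying (c) to the Zariski closure of $\Sigma_e$ and using \eqref{dimension}, we find
$$a+b\leq2(c-N-1-Ne)+N(2e+1)=2c-N-2.$$
This proves \eqref{vanishing}, and with it Lemma~\ref{main}.\qed

\begin{rem}\label{general}
Let $L$ be a very ample line bundle on a connected smooth complex projective variety $Y$ of dimension $n\geq1$. Take $V=H^0(Y,L^{\otimes d})$, let $T$ be the cone over $Y$, and replace gradients by $1$-jets. Lemma~\ref{interpolation} remains true: embed $Y$ by $L$, restrict forms from the ambient projective space, and apply Bertini's theorem on $Y$. The rest of the argument is unchanged, except that the classes $w_i$ now correspond to a basis of $H_\pu(Y)$. Hence, for $k<\frac{d+1}2$, the $k$th homology group of the space of non-singular sections is isomorphic to the degree $k$ part of the free graded-commutative algebra on $H_{\pu-1}(Y)$. This recovers the stable Betti numbers found over $\C$ in \cite{A} and \cite{DH}.
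\end{rem}

\end{document}
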